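\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ot}{\mathcal{O}^t}
\newcommand{\om}{\mathcal{O}^{\mathrm{mod}}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\rh}{\mathit{R}\mathcal{H}\mathit{om}}
\newcommand{\lt}{\otimes^L}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Char}{Char}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{es}[teo]{Example}
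\newtheorem{oss}[teo]{Remark}

\begin{document}
\title[Riemann--Hilbert with colliding singularities]{The relative Riemann--Hilbert correspondence with colliding singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a holomorphic submersion $f:Y\to S$ onto a Riemann surface, consider holonomic $\D_{Y/S}$-modules whose singularities may move and collide. We define their regularity by a test on families of discs. We prove that tempered solutions give an equivalence between the derived category of regular holonomic modules and an explicit category of constructible complexes of $f^{-1}\ot_S$-modules on the subanalytic site of $Y$. The fibres have any dimension and no equisingularity is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a complex manifold. Kashiwara's Riemann--Hilbert correspondence (\cite{K1}) recovers a regular holonomic $\D_X$-module from its solutions by means of tempered functions. Kashiwara and Schapira (\cite{KS3}) organized these functions into a complex $\ot_X$ on the subanalytic site $X_{sa}$.

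Let now $f:Y\to S$ be a holomorphic submersion. For $Y=X\times S$, Monteiro Fernandes and Prelli (\cite{MP}) built sheaves of functions tempered along $X$ only, as a tool for the relative perverse sheaves of \cite{MS1}. They left open the case of a general submersion. Their construction led to the relative Riemann--Hilbert correspondence, proved in \cite{MS2} and \cite{FMS1} when $S$ is a curve and in \cite{FMS2} for any $S$. That correspondence concerns modules whose characteristic variety lies in a product $\Lambda\times S$. As stressed in \cite{FMS1}, this excludes confluence. Already the Fuchsian system
$$
\frac{du}{dx}=\Big(\frac{A}{x}+\frac{B}{x-s}\Big)u
$$
is outside the theory near $s=0$.

Our purpose is to prove the correspondence for an arbitrary submersion onto a curve, with no condition on the way the singularities move. Both sides have to be changed.

On the side of sheaves, the coefficient ring $f^{-1}\OO_S$ gives wrong $\mathrm{Ext}$ groups as soon as two singular points meet (Example \ref{ex:ext}). So, instead of discarding the growth conditions on $S$, we put them into the coefficients. We work on $Y_{sa}$ over the ring $\A=f^{-1}\ot_S$, with the functors
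$$
\Sol(M)=\rh_{\D_{Y/S}}(M,\ot_Y),\qquad \RH(F)=\rho^{-1}\rh_{\A}(F,\ot_Y),
$$
where $\rho:Y\to Y_{sa}$ is the morphism of sites.

On the side of $\D$-modules, regularity of every fibre is no longer enough (Remark \ref{rem:final}). We also ask that the inverse image on any family of discs, with coordinate $u$ and parameter $t$, satisfy monic differential equations in $u$ without pole along $t=0$. This defines a category $D^b_{\mathrm{rhol}}(\D_{Y/S})$.

We prove in Theorem \ref{main} that $\Sol$ and $\RH$ are inverse equivalences
$$
D^b_{\mathrm{rhol}}(\D_{Y/S})^{\mathrm{op}}\ \simeq\ D^b_{\mathrm{adm}}(\A).
$$
The category on the right is defined without differential equations. Its objects are constructible for complex stratifications of $Y$, their local systems have good reduction on a normal crossing model, and their duals have finitely generated stalks. In particular, flat families of regular holonomic modules correspond to the objects with perverse fibres (Corollary \ref{cor:perv}).

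The proof rests on three results. The first is an existence theorem for degenerating connections (Theorem \ref{existence}), modelled on Deligne's (\cite{De}). The second says that tempered solutions remain constructible on a fibre where collisions occur. The third is a topological criterion for coherence (Proposition \ref{coherence}), needed because localization no longer preserves coherence. From \cite{K1}, \cite{MS1} and \cite{FMS1} we borrow the d\'evissage by supports, the use of elliptic pairs and the reduction to fibres.

Holonomic modules relative to a general smooth morphism are studied in \cite{W}, and relative regular connections with fixed poles in \cite{HS}. The merging of Fuchsian points on the line is classical in the isomonodromic case (\cite{J}, \cite{B}). We know of no earlier equivalence of derived categories which allows collisions. Our method needs $\dim S=1$, and irregular families are not treated.

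\section{Complements on subanalytic sheaves and relative $\D$-modules}

We follow \cite{KS1}, \cite{KS3}, \cite{P} for sheaves and \cite{K2} for $\D$-modules. We omit the functor $\rho_!$, left adjoint to $\rho^{-1}$, by which $\OO$-modules and $\D$-modules are regarded as sheaves on $Y_{sa}$.

Sheaves on $Y_{sa}$ are the same as sheaves on the space of \emph{subanalytic points}, that is, ultrafilters of subanalytic sets containing a relatively compact one (\cite{EP}). For $Z$ locally closed and subanalytic, $F|_Z$ is the restriction of $F$ to the subanalytic points of $Z$, and $F_Z$ is its extension by zero. On a relatively compact $Z$, ``locally free'' thus means free on a finite subanalytic open covering. We freely use the projection formula for proper maps. We also use that $R\Gamma_Z$ commutes with inverse images by projections, and that $R\Gamma_Z$ and proper direct images commute with filtrant colimits.

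We represent $\ot_Y$ by the Dolbeault algebra of tempered $\mathcal{C}^\infty$-forms and set $\om_Y=H^0\ot_Y$. One has $\rho^{-1}\ot_Y\simeq\OO_Y$, and $\ot_Y\simeq\om_Y$ if $Y$ is a curve. We need the following facts.
\begin{itemize}
\item[(T1)] If $h$ is holomorphic, $\ot_Y[1/h]\simeq R\Gamma_{\{h\neq0\}}\ot_Y$ (\cite[Th.~7.4.12]{KS3}).
\item[(T2)] If $\varphi:Y\to X$ is a submersion, the relative de Rham complex of $\ot_Y$ is isomorphic to $\varphi^{-1}\ot_X$ (\cite[Th.~7.4.1]{KS3}).
\item[(T3)] If $\varphi:Y\to X$ is proper and $\G$ is $\OO_Y$-coherent, then $\ot_X\lt R\varphi_*\G\simeq R\varphi_*(\ot_Y\lt\G)$ (\cite[Th.~7.3]{KS2}).
\item[(T4)] When $S$ is a point, $\Sol$ and $\RH$ exchange regular holonomic complexes and $\CC$-constructible complexes, and the biduality morphisms are isomorphisms (\cite{K1}, \cite{KS3}, \cite{KS4}).
\end{itemize}

A bounded complex on the subanalytic points of a closed subanalytic set will be called \emph{classical} if, locally, its cohomology sheaves are constant on the simplices of a subanalytic triangulation. The stalks may have infinite dimension. Constant sheaves on a simplex have no higher cohomology. Hence the complexes which are classical for a given triangulation are stable by cones and by uniformly bounded filtrant colimits. They are built from direct sums of constant sheaves on simplices, so proper direct images of classical complexes are classical.

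\begin{lem}\label{homotopy}
Let $T$ be a relatively compact locally closed subanalytic set, $\mathcal{B}$ a sheaf of rings on its subanalytic points, and $q:T\times[0,1]\to T$ the projection. If $L$ is a locally free $q^{-1}\mathcal{B}$-module, then $q^{-1}q_*L\simeq L$.
\end{lem}
\begin{proof}
The fibre of $q$ over a subanalytic point is the spectrum of $[0,1]$ over a real closed field. There $L$ is constant on each interval of a finite open covering, hence constant. Conclude by proper base change (\cite{EJP}).
\end{proof}

\begin{lem}\label{euler}
Let $(x,z)$ be coordinates on a polydisc, with $x\in\CC$. Let $C(z)$ be a holomorphic $r\times r$ matrix such that $\|\lambda^{-C}\|\leq\lambda$ for $0<\lambda\leq1$. Then $x\partial_x-C$ is a quasi-isomorphism of $(\ot_p)^r$ at every subanalytic point $p$ of $\{x=0\}$.
\end{lem}
\begin{proof}
Let $U$ be a subanalytic open neighborhood of $p$ and let $\delta(z)$ be the distance from $(0,z)$ to its complement. On $U'=\{|x|<\delta(z)/2\}$, each derivative of a tempered form on $U$ is bounded by a constant times a power of $1/\delta(z)$. Conversely, a form on $U'$ with such bounds is tempered. Put $m_\lambda(x,z)=(\lambda x,z)$. The operator
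$$
u\mapsto\int_0^1\lambda^{-C}\,m_\lambda^*u\,\frac{d\lambda}{\lambda}
$$
preserves these bounds and commutes with $\bar\partial$. It is inverse to $\mathcal{L}-C$, where $\mathcal{L}$ is the Lie derivative along $x\partial_x+\bar x\partial_{\bar x}$. By Cartan's formula, $\mathcal{L}$ is homotopic to $x\partial_x$ on the Dolbeault complex.
\end{proof}

From now on $f:Y\to S$ is a submersion of relative dimension $d$ onto a Riemann surface, $\D=\D_{Y/S}$ and $\A=f^{-1}\ot_S$. Both rings are flat over $f^{-1}\OO_S$, and their actions on $\ot_Y$ commute. The functors of the Introduction therefore satisfy
\begin{equation}\label{adj}
\rh_\D(M,\RH F)\simeq\rho^{-1}\rh_\A(F,\Sol M).
\end{equation}
We denote by $\alpha_M:M\to\RH\Sol M$ and $\beta_F:F\to\Sol\RH F$ the adjunction morphisms. Put $\DR=\rh_\D(\OO_Y,\cdot)$. By (T2), $\Sol\OO_Y\simeq\A$, so that
\begin{equation}\label{dr}
\DR(\RH F)\simeq\rho^{-1}\rh_\A(F,\A).
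\end{equation}

In local arguments we fix $y\in Y$ and shrink $Y$ around $y$ without notice. We take a coordinate $s$ centred at $f(y)$ and set
$$
Y_0=\{s=0\},\qquad Y^*=\{s\neq0\},\qquad R=\CC\{s\}.
$$
Then $\A|_{Y_0}$ is the constant sheaf $R$, and $s$ is invertible in $\A|_{Y^*}$. We write $M_0$, $F_0$ for the derived reductions modulo $s$, and $M_{s_0}$, $F_{s_0}$ for the other \emph{fibres}. By (T3), $(\ot_Y)_0\simeq\ot_{Y_0}$. Hence
\begin{equation}\label{fibres}
(\Sol M)_0\simeq\Sol(M_0),\qquad(\RH F)_0\simeq\RH(F_0),
\end{equation}
compatibly with $\alpha$ and $\beta$. The complex $\Sol^*M:=(\Sol M)_{Y^*}$ depends only on $M[1/s]$.

\begin{lem}\label{image}
Let $\pi:P=Y\times\PP^b\to Y$ be the projection and let $M$ be a good $\D_{P/S}$-module. Then $R\pi_*\Sol(M)[b]\simeq\Sol(\pi_+M)$.
\end{lem}
\begin{proof}
The proof is that of the absolute case. By (T2) and integration on $\PP^b$ there is a trace $R\pi_*(\Omega^\bullet_{P/Y}\otimes\ot_P)[2b]\to\ot_Y$, linear over $\A$ and $\D$. It defines the morphism. Locally on $Y$, $M$ has resolutions of any length by finite sums of modules $\D_{P/S}\otimes\OO(k)$, and both functors have finite amplitude. For these modules (T3) identifies the morphism with Serre duality on $\PP^b$, tensored with $\ot_Y$.
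\end{proof}

A closed conic analytic set $\Lambda\subset T^*(Y/S)$ is \emph{fibrewise isotropic} if each $\Lambda_{s_0}\subset T^*Y_{s_0}$ is isotropic. A coherent $\D$-module or complex is \emph{holonomic} if its characteristic variety is fibrewise isotropic.

We record a form of Nakayama's lemma: \emph{a coherent module $H$ with $H=(s-s_0)H$ for all $s_0$ is zero}. Indeed, near $y$, the graded module of a good filtration has no $(s-s_0)$-torsion for small $s_0\neq0$. Its reduction is then the graded module of $H/(s-s_0)H=0$. So $H$ is killed by a power of $s$, and $H=sH$ gives $H=0$.

\begin{lem}\label{finite}
Let $M$ be holonomic with $\Char M\subset\Lambda$, where $\Lambda$ is fibrewise isotropic. The restrictions to $Y_0$ of $\DR M$ and $\rho^{-1}\Sol M$ have microsupport in $\Lambda_0$. They are $\CC$-constructible complexes of $R$-modules, with finitely generated stalks.
\end{lem}
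\begin{proof}
We argue as in \cite{MS1}. By duality it is enough to treat $G=\DR(M)|_{Y_0}$. The microsupport of $\DR M$ lies in the inverse image of $\Lambda$ in $T^*Y$. So that of $G$ lies in $\Lambda_0$, and $G$ is weakly $\CC$-constructible (\cite[Th.~11.3.3, Cor.~6.4.4, Th.~8.5.5]{KS1}).

Write locally $Y=Y_0\times S$ and let $B$ be a small closed ball centred at $x\in Y_0$. Then $G_x\simeq R\Gamma(B;G)$. The boundary of $B$ is non-characteristic for $\Lambda_0$, hence for $\Lambda_{s_0}$ when $s_0$ is small. Thus $(M,\CC_{B\times S})$ is a good relative elliptic pair with proper support. By \cite[Th.~4.2]{SS}, $Rf_*(\DR(M)_{B\times S})$ has coherent cohomology. Its stalk at $0$ is $G_x$.
\end{proof}

A $\D$-module is \emph{ind-holonomic} if, near $y$, it is a filtrant union of coherent $\OO_Y$-submodules, and the coherent $\D$-modules which they generate have their characteristic varieties in one fibrewise isotropic set $\Lambda$. For a fixed $\Lambda$ and a fixed neighborhood, this class is stable by kernels, cokernels, extensions and filtrant colimits (cf.\ \cite[Prop.~4.23]{K2}, \cite[\S2]{FMS2}).

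\begin{prop}\label{coherence}
Let $N$ be a bounded complex with ind-holonomic cohomology. Assume that $N[1/s]$ is $\D[1/s]$-coherent and that $\DR N$ has finitely generated stalks over $R$ on $Y_0$. Then $N$ is coherent, hence holonomic, near $y$.
\end{prop}
\begin{proof}
Choose one $\Lambda$ for all the $H^iN$. Near $y$, choose a finite complex Whitney stratification of $Y_0$, with connected strata, whose conormal bundles contain $\Lambda_0$. For $H$ ind-holonomic along $\Lambda$, Lemma \ref{finite} shows that $\DR(H)|_{Y_0}$ has locally constant cohomology on the strata.

Let $\Phi(H)$ be the sum over the strata of the normal Morse complexes of $\DR(H)|_{Y_0}$, that is, the cohomology of a compact normal slice relative to the complex link (\cite{GM}, \cite[\S10.3]{KS1}). With the usual shifts, if $H$ is a holonomic $\D_{Y_0}$-module, then $\Phi(H)$ is in degree $0$ and vanishes only for $H=0$. The functor $\Phi$ commutes with filtrant colimits.

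1) \emph{$\Phi(H)$ is always in degree $0$.} We may assume $H$ coherent. If $H$ is killed by a power of $s$, argue by extensions. If $H$ has no $s$-torsion, then $\Phi(H)\lt_R\CC\simeq\Phi(H/sH)$ is in degree $0$. Since $\Phi(H)$ has finitely generated cohomology by Lemma \ref{finite}, Nakayama's lemma over $R$ applies. Any coherent $H$ is an extension of two such modules.

2) So $\Phi$ is exact, and for $H=H^iN$ the $R$-module $\Phi(H)=H^i\Phi(N)$ is finitely generated. Choose a coherent $H'\subset H$ with $\Phi(H')=\Phi(H)$ and $H'[1/s]=H[1/s]$. Then $H/H'$ is of $s$-power torsion and $\Phi(H/H')=0$. Its coherent submodules killed by $s$ are holonomic $\D_{Y_0}$-modules killed by $\Phi$, so they vanish. Hence $H=H'$.
\end{proof}

\section{The case of a connection}

A \emph{stratum} is a set $Z=\overline Z\setminus\{h=0\}$ which is smooth and submersive over $S$. Here $\overline Z$ is closed analytic and irreducible at $y$, and $h$ is a multiple of $s$ which does not vanish identically on $\overline Z$. A \emph{model} of $Z$ is a projective morphism $g:Y'\to\overline Z$, bijective over $Z$, such that $Y'$ is smooth and $D=Y'\setminus Z$ is a simple normal crossing divisor. Models exist by Hironaka's theorem. We keep the notation $\A$ on $Y'$.

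Each point of the compact set $g^{-1}(y)$ is the centre of a \emph{chart}, that is, a polydisc with coordinates $z_1,\dots,z_n$ in which
$$
D=\{z_1\cdots z_k=0\},\qquad s=z^m=z_1^{m_1}\cdots z_k^{m_k}.
$$
The component $D_i=\{z_i=0\}$ is \emph{vertical} if $m_i>0$ and \emph{horizontal} otherwise. We write $D_i^\circ$ for the points of $D_i$ which lie on no other component. Set $m_0=\gcd(m_1,\dots,m_k)$ and $\sigma=z^{m/m_0}$.

Let $\Theta$ be the sheaf of vector fields which are tangent to $D$ and kill $s$. If $m_1>0$, it has the commuting basis
\begin{equation}\label{theta}
\theta_j=z_j\partial_j-\frac{m_j}{m_1}z_1\partial_1\quad(2\leq j\leq k),\qquad\theta_j=\partial_j\quad(j>k).
\end{equation}
On narrow polysectors of $Y'^*=\{s\neq0\}$, the functions $(s,z_2,\dots,z_n)$ are coordinates, and this monomial change of coordinates preserves temperedness. So (T2) holds for $Y'\to S$ at all subanalytic points of $Y'^*$.

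A \emph{connection} on $Z$ is a module $E=\mathcal{E}[1/h]$ with an integrable relative connection, where $\mathcal{E}$ is coherent on $\overline Z$ and locally free on $Z$. It is \emph{regular} if, on some model, $E'=g^*E$ contains a coherent $\Theta$-stable $\OO_{Y'}$-module $E^0$ with $E^0[1/h]=E'$. We denote by $L(E)$ the $\A|_Z$-module of horizontal sections of $(\om_{Y'}\otimes E')|_Z$.

A \emph{tempered local system} on $Z$ is a locally free $\A|_Z$-module $L$ of finite rank. We say that $L$ has \emph{good reduction} if the following holds on some model. The points of $\{s=0\}$ at which $D$ is smooth are covered by open sets $W_a$, and $L$ has bases on the sets $W_a\setminus D$ whose transition matrices extend holomorphically and invertibly across $D$. Nothing is required at the crossings of $D$.

\begin{prop}\label{growth}
If $E$ is regular, then $L(E)$ is a tempered local system with good reduction, and $\om_{Y'}\otimes_\A L(E)\simeq\om_{Y'}\otimes E'$ on $Z$.
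\end{prop}
\begin{proof}
1) Near a point of a vertical $D_i^\circ$ we have $s=t^{m_i}$ for a coordinate $t$, and $E^0$ is a coherent module with a flat connection relative to $t$. By \cite[Th.~I.2.23]{De} it is the inverse image of a $\CC\{t\}$-module. That module has no torsion, so it is free. Thus $E^0$ has local horizontal bases, related by matrices in $GL_r(\CC\{t\})$.

2) Take a chart with $m_1>0$, scaled to contain the closed unit polydisc, and put $w_i=\log z_i$ for $i\leq k$. On the universal covering, the fibres of $\sum m_iw_i$ are convex. Each of them meets the lifted arc $(t,1,\dots,1,0,\dots,0)$ once. Parallel transport of a basis of $E^0$ given along this arc yields a horizontal holomorphic frame of $E'$, for $|z_1|$ small.

In the coordinates $(w_1,\dots,w_k,z_{k+1},\dots,z_n)$ the fields \eqref{theta} are constant. A point with bounded arguments is joined to the arc, inside its fibre, by a segment of length $O(1+\sum|\log|z_i||)$. Each $\theta_j$ acts on a finite set of generators of $E^0$, and on one of $(E^0)^\vee$, by a bounded matrix. By Gronwall's lemma, the frame and its dual have polynomial growth in $1/|z_1\cdots z_k|$ on polysectors. So the frame is a basis of $\om_{Y'}\otimes E'$ there, and by (T2) it is an $\A$-basis of $L(E)$. Good reduction follows from 1).
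\end{proof}

\begin{lem}\label{normal}
Let $L$ have good reduction on $Y'$, and take a chart with $m_1>0$. On a smaller chart, $L$ has a multivalued basis $\ell$ whose monodromies around the $D_i$ are commuting matrices $T_i\in GL_r(\CC\{\sigma\})$, with $T_1=1$.

Let $B_i=\frac{1}{2\pi\sqrt{-1}}\log T_i$, for a branch of $\log$ defined at the eigenvalues of the $T_i(0)$ and with $\log1=0$. Then
$$
e=\ell\,z_1^{-B_1}\cdots z_k^{-B_k}
$$
is a single-valued basis of $\om_{Y'}\otimes_\A L$. For suitable integers $c_a$, the sections $z_1^{-c_a}e_a$ span along $D_1^\circ$ the same $\OO_{Y'}$-module as the bases given by good reduction.
\end{lem}
\begin{proof}
Scale the chart as above. Let $\TT\subset D_1^\circ$ be the torus $|z_2|=\dots=|z_k|=1$, $z_j=0$ for $j>k$. Put $t=z^{m/m_1}$ and $\nu=m_1/m_0$, so that $\sigma=t^\nu$.

1) The given bases span a locally constant sheaf on $\TT$, whose stalk $V$ is a free $\CC\{t\}$-module. Let $\ZZ^k$ act on $V$ by monodromy, the first basis vector acting trivially. The action is semilinear: $a\in\ZZ^k$ multiplies $t$ by $\exp(2\pi\sqrt{-1}\,a\cdot m/m_1)$.

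Choose $\delta\in\ZZ^k$ with $\delta\cdot m=m_0$. The operator $\delta^\nu$ is $\CC\{t\}$-linear. Holomorphic functional calculus gives a $\nu$-th root $U$ of it, which is a linear automorphism of $V$ commuting with $\ZZ^k$. Then $\tau=\delta U^{-1}$ satisfies $\tau^\nu=1$ and multiplies $t$ by a primitive $\nu$-th root of unity. By averaging, $V$ has a basis $v_a$ of eigenvectors of $\tau$. For suitable $0\leq c_a<\nu$, the vectors $\ell_a=t^{c_a}v_a$ form a $\CC\{\sigma\}$-basis of the invariants $V^\tau$.

The $i$-th basis vector $\varepsilon_i$ of $\ZZ^k$ acts on $V^\tau$ by a matrix $T_i\in GL_r(\CC\{\sigma\})$. The linear extension of $T_i$ to $V[1/t]$ is $\varepsilon_i\tau^{-m_i/m_0}$. So it preserves $V$, and so does $B_i$.

2) Since $\TT$ is compact, $\ell$ is a multivalued basis of $L$ on $Q=\{0<|z_1|<\epsilon\}\times\TT$ for small $\epsilon$. Let $L_T$ be the tempered local system defined by the $T_i$ on
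$$
W=\{|z_1|<\epsilon,\ |z_j|\leq1\text{ for }j\geq2\}\setminus D.
$$
Then $L|_Q\simeq L_T|_Q$. There is a semialgebraic deformation retraction of $W$ onto $Q$ which preserves $\sigma$. It fixes the arguments of $z_1,\dots,z_k$, increases $|z_2|,\dots,|z_k|$ linearly to $1$, decreases $|z_1|$ accordingly, and contracts the other coordinates. By Lemma \ref{homotopy}, the isomorphism on $Q$ extends to $W$.

3) The matrices $z_i^{\pm B_i}$ are tempered on polysectors, so $e$ is a single-valued basis. The lattice spanned by the $t^{-c_a}\ell_a$ and the given one are locally constant along $D_1^\circ$ and agree on $\TT$, so they agree everywhere. The last assertion follows, since $B_1=0$ and the $B_i$ preserve $V$.
\end{proof}

\begin{teo}\label{existence}
A tempered local system has good reduction if and only if it is isomorphic to $L(E)$ for a regular connection $E$. For any regular $E$, the module $E'$ has in small charts a basis $e$ such that
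\begin{equation}\label{form}
\nabla e=-e\sum_iB_i(\sigma)\,\frac{dz_i}{z_i},
\end{equation}
with commuting holomorphic matrices $B_i$.
\end{teo}
\begin{proof}
Let $L$ have good reduction and let $j:Z\to Y'$ be the inclusion. Set $E'=\rho^{-1}j_*(\om_{Y'}\otimes_\A L)$. Tempered holomorphic functions on the complement of $D$ are meromorphic. So by Lemma \ref{normal}, $E'$ is locally free over $\OO_{Y'}[1/h]$, with bases satisfying \eqref{form}. We need a global lattice.

Cover $g^{-1}(y)$ by finitely many charts in which Lemma \ref{normal} applies to each vertical component. Fix one branch of $\log$, cut along a ray which avoids $1$ and the eigenvalues of all the resulting $T_i(0)$. It remains valid for small $s$. Let $E^0\subset E'$ consist of the sections satisfying two conditions at the smooth points of $D$:
\begin{itemize}
\item[(i)] on a vertical component, they lie in the $\OO_{Y'}$-span of the given bases of $L$;
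\item[(ii)] on a horizontal component $D_i$, they lie in the $\OO_{Y'}$-span of $\ell' z_i^{-B}$, where $\ell'$ is any local multivalued basis of $L$ and $2\pi\sqrt{-1}\,B$ is the logarithm of its monodromy.
\end{itemize}
These conditions are independent of the chart and are preserved by $\Theta$. In a chart, Lemma \ref{normal} provides for each $i\leq k$ a free lattice $E^{(i)}\subset E'$ which induces the prescribed one on $D_i^\circ$. Therefore
$$
E^0=\bigcap_{i\leq k}E^{(i)}\big[\,1/z_l\ :\ l\leq k,\ l\neq i\,\big],
$$
which is a coherent lattice. By Grauert's theorem, $E=(g_*E^0)[1/h]$ is a connection with $g^*E\simeq E'$. It is regular, and $L(E)\simeq L$ by (T2).

The converse is Proposition \ref{growth}. It also shows that, for $E$ regular, $g^*E$ is the module $E'$ just attached to $L(E)$. This gives \eqref{form}.
\end{proof}

\begin{lem}\label{nearby}
If $L$ has good reduction, then $(R\Gamma_{Y^*}L_Z)|_{Y_0}$ is classical.
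\end{lem}
\begin{proof}
Since $g$ is proper, it is enough to prove the same statement on $Y'$, in a chart as in Lemma \ref{normal}. Let $I\subset\{1,\dots,k\}$ contain a vertical index $i_0$. The set of points lying exactly on the components $D_i$, $i\in I$, is a finite union of open polysectors $\Omega$. Over $\Omega$, replace $z_{i_0}$ by
$$
z_{i_0}\prod_{j\notin I}z_j^{m_j/m_{i_0}}.
$$
This is a semialgebraic homeomorphism between open neighborhoods of $\{0\}\times\Omega$ in $\CC^I\times\Omega$. In the new coordinates $\sigma$, $D$ and $L_Z$ are inverse images from $\CC^I$. Hence so is $R\Gamma_{Y'^*}L_Z$, and its cohomology is constant on $\{0\}\times\Omega$.
\end{proof}

We end this section with a criterion of Fuchs type. Let $\oo$ be a discrete valuation ring with fraction field $K$, and let $\theta$ be a derivation preserving $\oo$ and its maximal ideal. A $K\langle\theta\rangle$-module is \emph{bounded} if each element is killed by a monic operator in $\oo\langle\theta\rangle$. Bounded modules are stable by subquotients and extensions. In finite dimension, boundedness means that there is a $\theta$-stable $\oo$-lattice.

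In a bounded module, the monic annihilator of least order of any element lies in $\oo\langle\theta\rangle$. This is Gauss's lemma: the reduction of $\oo\langle\theta\rangle$ is a domain, so the least valuation of the coefficients is additive on products.

A \emph{test} at a point of $Y_0$ is a holomorphic germ $\gamma:(\CC^2_{t,u},0)\to Y$ centred at that point, such that $s\circ\gamma$ is a power of $t$. For tests we always take $\oo=\CC\{t,u\}_{(t)}$ and $\theta=\partial_u$, and we write $\K$ for the fraction field.

\begin{prop}\label{fuchs}
Consider the following conditions on a connection $E$ on $Z$.
\begin{itemize}
\item[(a)] For small $s_0\neq0$, the meromorphic connection $E'_{s_0}$ is regular.
\item[(b)] For every test $\gamma$ centred near $y$, with image in $\overline Z$ and $h\circ\gamma\neq0$, the module $\K\otimes\gamma^*E$ is bounded.
\end{itemize}
A regular connection satisfies them. Conversely, a free connection which satisfies them is regular.
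\end{prop}
\begin{proof}
1) Let $E$ be regular. Restricting $E^0$ to a fibre gives (a). A test as in (b) lifts to a holomorphic map $\gamma'$ to $Y'$ near a general point $(0,u_0)$. There each $z_i\circ\gamma'$, $i\leq k$, is a power of $t$ times a unit. So $\gamma'_*\partial_u$ is a section of $\gamma'^*\Theta$, and $\gamma'^*E^0$ is stable by $\partial_u$. Hence the successive derivatives of any element have poles of bounded order along $t=0$. This gives (b).

2) Assume (a) and (b). Take a chart and a component $D_i$. Use the basis \eqref{theta}, numbered so that $i=1$ if $D_i$ is vertical. Let $K$ be the field of meromorphic germs at the centre, valued by the order along $D_i$. We claim that $K\otimes E'$ is bounded for each $\theta=\theta_j$.

Take a cyclic vector $v$, with equation $\theta^rv+\sum a_l\theta^lv=0$. Choose a general point of $D_i$. At this point the determinant of $(v,\dots,\theta^{r-1}v)$, the nonzero coordinates of $v$ and the nonzero $a_l$ are powers of $z_i$ times units.

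If $D_i$ is vertical, move a transversal arc parametrized by $t=s^{1/m_i}$ along the flow of $\theta$. This gives a test with $\gamma_*\partial_u=\theta$. If $D_i$ is horizontal, restrict to the fibre through the point, where there is a logarithmic lattice by (a) and \cite{De}. In both cases the restricted module is bounded, $v$ remains cyclic, and the $a_l$ keep their orders. By Gauss's lemma the $a_l$ have no pole along $D_i$. This proves the claim.

3) So each $\theta_j$ preserves a lattice over the valuation ring, and all its multiples by powers of $z_i$. These lattices are commensurable and the $\theta_j$ commute. Therefore all the iterated $\Theta$-derivatives of a basis of $E$ have poles of bounded order along $D_i$. This holds for every $i$. By noetherianity and the compactness of $g^{-1}(y)$, these derivatives generate a coherent $\Theta$-stable lattice.
\end{proof}

\section{Construction of regular holonomic modules}

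For a complex $M$ of $\D$-modules and a test $\gamma$ centred at $x$, put
$$
M_\gamma=\K\lt_{\OO_{Y,x}}M_x.
$$
Since $\partial_u$ kills $s\circ\gamma$, it acts on $M_\gamma$ by the chain rule. Note that $M_\gamma$ depends only on $M[1/s]$.

We say that $M\in D^b(\D)$ is \emph{regular holonomic} if:
\begin{itemize}
\item[(R1)] $M$ is holonomic and all its fibres are regular holonomic;
\item[(R2)] for every $y\in Y$ and every test $\gamma$ at $y$, the cohomology modules of $M_\gamma$ are bounded.
\end{itemize}
These complexes form a full triangulated subcategory $D^b_{\mathrm{rhol}}(\D)$.

Near a fixed $y$ we also use the triangulated category $\RR$ of complexes $N\in D^b_{\mathrm{coh}}(\D[1/s])$ with three properties. The cohomology of $N$ is ind-holonomic, the fibres $N_{s_0}$ are regular holonomic for $s_0\neq0$, and $N_\gamma$ has bounded cohomology modules for all tests centred on $Y_0$.

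Let $E$ be a connection on a stratum $Z$ of codimension $c$. We write $i_+E$ for its direct image as a $\D[1/h]$-module. Kashiwara's equivalence holds here with its usual proof: $i_+$ identifies modules with integrable relative connection over $\OO_{\overline Z}[1/h]$ with $\D[1/h]$-modules whose sections are killed by powers of the ideal of $\overline Z$. When $E$ is regular we call $i_+E$ \emph{elementary}.

\begin{lem}\label{lattice}
An elementary module $N$ belongs to $\RR$. Moreover $N\simeq M[1/s]$ near $y$, for a regular holonomic complex $M$.
\end{lem}
\begin{proof}
Let $N=i_+E$. Embed the model $Y'$ in $P=Y\times\PP^b$ and let $N'$ be the direct image of $E'$ in $P$. By transitivity of direct images, $N\simeq\pi_+N'$. The coherent $\OO_{Y'}$-modules
$$
\G_l=h^{-l}E^0\otimes\det\Theta^\vee\otimes\omega_{P/S}^{-1}\subset N'
$$
generate good $\D_{P/S}$-modules $N'_l$ whose union is $N'$.

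1) Each section of $\Theta$ extends locally to a relative vector field on $P$, and this extension preserves $\G_l$. Hence
$$
\Char N'_l\subset\Lambda'=\{(y',\xi)\ :\ y'\in Y',\ \xi(\Theta_{y'})=0\}.
$$
By \eqref{theta}, $\Theta$ spans the tangent spaces of the natural strata of each fibre of $(Y',D)$, including the singular fibre. So each $\Lambda'_{s_0}$ is a union of conormal bundles. By \cite[Th.~4.2, Cor.~4.3]{SS}, $\pi_+N'_l$ is good, with characteristic variety in the direct image of $\Lambda'$. That set is fibrewise isotropic (\cite[Prop.~8.3.11]{KS1}). Passing to the colimit, $N$ is ind-holonomic.

2) In a chart, let $e^\kappa$ be the basis \eqref{form} divided by the $\kappa$-th power of the product of the horizontal coordinates. For a horizontal index $j$,
\begin{equation}\label{shift}
z_j\partial_j\,e^\kappa=-e^\kappa(B_j+\kappa).
\end{equation}
The matrices $B_j+\kappa$ are invertible for all large $\kappa$. So $e^\kappa$ generates $E'$ over $\D_{Y'/S}[1/s]$. Finitely many charts suffice, hence $N'_l[1/s]=N'$ for large $l$. With $M=\pi_+N'_l$ we get $N\simeq M[1/s]$.

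3) The fibres of $N$ over $s_0\neq0$ are regular holonomic by Proposition \ref{fuchs}(a). For a test $\gamma$, the complex $N_\gamma$ vanishes unless $\gamma$ is as in Proposition \ref{fuchs}(b), in which case it equals $\K\otimes\gamma^*E[c]$. Thus $N\in\RR$. The same argument applies to tests centred on a nearby fibre, after adding that fibre to $D$.

4) It remains to see that $M_0$ is regular. It suffices to treat $N'_l/sN'_l$. In a chart, filter $\G_l\supset s\G_l$ by monomial multiples of $\G_l$, each step being multiplication by one vertical $z_i$. The corresponding subquotient of $N'_l/sN'_l$ is generated by a coherent $\OO_{D_i}$-module stable by the extensions of $\Theta$. So it has a good filtration whose graded module is killed by the ideal of $D_i$ and by the symbols of the logarithmic vector fields on $D_i$. These generate the reduced ideal of a Lagrangian variety. The subquotient is therefore regular holonomic (\cite{KK}).
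\end{proof}

\begin{prop}\label{elementary}
Let $N=i_+E$ be elementary. Then $\Sol^*N\simeq L(E)^\vee_Z[-c]$, and the morphism $N\to\RH(\Sol^*N)$ induced by $\alpha_N$ is an isomorphism.
\end{prop}
\begin{proof}
Set $U=\{h\neq0\}$ and $\ot_Z=\ot_{Y'}|_Z$. By (T3), $\OO_{\overline Z}\lt\ot_Y$ restricts on $U$ to $\ot_Z$.

1) On the subanalytic points of $U$, adjunction for $i_+$ identifies $\Sol N$ with the relative de Rham complex of $E^\vee\otimes\ot_Z$, shifted by $[-c]$. By Proposition \ref{growth} and (T2), this is $L(E)^\vee_Z[-c]$.

2) We show that $\Sol N$ vanishes at the subanalytic points of $\{h=0,\ s\neq0\}$. By Lemma \ref{image}, applied to $N'_l$, and by adjunction for $Y'\subset P$, it is enough to prove that
$$
\rh_{\D_{Y'/S}[1/s]}(E',\ot_{Y'}[1/s])
$$
vanishes at each subanalytic point $p$ of $D\cap Y'^*$. Such a point lies on a horizontal component $D_j$ of some chart. For $\kappa$ large, the generators $e^\kappa$ give the usual Koszul resolution of $E'$. So the stalk at $p$ is the Koszul complex of commuting operators $\theta_a-C_a(\sigma)$ on $(\ot_{Y',p})^r$. By \eqref{shift}, one of them is $z_j\partial_j+{}^tB_j+\kappa$. Since $\sigma$ does not depend on $z_j$, Lemma \ref{euler} shows that this operator is a quasi-isomorphism for $\kappa$ large. The Koszul complex is then acyclic. This proves the first assertion.

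3) Since $\ot_Y$ is a dg algebra, biduality extends to a morphism
\begin{equation}\label{bidual}
N\lt_{\OO_Y}\ot_Y\to\rh_\A(\Sol^*N,\ot_Y),
\end{equation}
which gives back our morphism under $\rho^{-1}$. Both sides are unchanged by $R\Gamma_U$. On the right this follows from 2). On the left it follows from (T1), because $h$ is invertible on $N$, $N$ has locally a finite resolution by filtrant colimits of free $\OO_Y$-modules, and $R\Gamma_U$ commutes with such colimits. Both sides vanish on $U\setminus Z$. So it is enough to consider the stalks at a subanalytic point of $Z$.

There the right side is $L(E)\otimes_\A R\Gamma_{\overline Z}\ot_Y[c]$. By (T1), each cohomology class on either side is killed by a power of the ideal of $\overline Z$. On such bounded complexes the functor $\mathrm{RHom}_{\OO_Y}(\OO_{\overline Z},\cdot)$ is conservative. Apply it and remove the determinant of the normal bundle. By 1), the morphism \eqref{bidual} becomes the evaluation map
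$$
E\otimes\ot_Z\to\mathcal{H}\mathit{om}_\A(L(E)^\vee,\ot_Z).
$$
This is an isomorphism by Proposition \ref{growth}.
\end{proof}

\begin{prop}\label{devissage}
Let $N\in\RR$. Near $y$ there are closed analytic sets $Y=\Sigma_0\supset\dots\supset\Sigma_l=Y_0$ such that each $Z_j=\Sigma_j\setminus\Sigma_{j+1}$ is a stratum, and $N$ is an iterated extension of complexes $N_0,\dots,N_{l-1}$, where the cohomology modules of $N_j$ are elementary on $Z_j$.
\end{prop}
\begin{proof}
We use noetherian induction on an analytic germ $\Sigma\supset Y_0$ containing the support of $N$, starting from $\Sigma=Y$. If $\Sigma=Y_0$, then $N=0$. Otherwise let $\overline Z\neq Y_0$ be an irreducible component of $\Sigma$. Choose $h$ vanishing on the other components and such that $Z=\overline Z\setminus\{h=0\}$ is a stratum. Then $H^i(N[1/h])=i_+E_i$ by Kashiwara's equivalence.

1) Write $H^iN=H_i[1/s]$ with $H_i\subset H^iN$ holonomic. Consider a component of $\Char H_i$ which dominates $\overline Z$. At its general points it is submersive over $Z$, and the Liouville form vanishes on its fibres over $S$. So it lies in the relative conormal space of $Z$. After shrinking $Z$, the module $E_i$ is therefore $\OO_Z$-coherent on $Z$.

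Choose a coherent $\mathcal{E}_i\subset E_i$ of maximal generic rank which generates $E_i$ under differential operators with poles on $h=0$. After shrinking $Z$ again, $\mathcal{E}_i[1/h]$ is free and stable by the connection. So $E_i$ is a free connection.

2) For $s_0\neq0$ the complex $N_{s_0}[1/h]$ is regular holonomic. By flatness its cohomology modules are the $(i_+E_i)_{s_0}$. Taking inverse images on $Y'_{s_0}$ gives condition (a) of Proposition \ref{fuchs}. For $\gamma$ as in (b) we have $\K\otimes\gamma^*E_i\simeq H^{i-c}(N_\gamma)$, which is bounded. Hence the $E_i$ are regular.

3) By Lemma \ref{lattice}, $N[1/h]\in\RR$. So the cone of $N\to N[1/h]$ belongs to $\RR$. It is supported on $\Sigma\cap\{h=0\}$, and the induction hypothesis applies.
\end{proof}

\section{The functors $\Sol$ and $\RH$}

We say that $F\in D^b(\A)$ is \emph{admissible} if the following conditions hold near every $y\in Y$.
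\begin{itemize}
\item[(C1)] $F|_{Y_0}$ is classical, and the underlying ordinary complex on $Y_0$ is $\CC$-constructible, with finitely generated stalks over $R$.
\item[(C2)] There are closed analytic sets $Y=\Sigma_0\supset\dots\supset\Sigma_l=Y_0$ whose successive differences are strata, on which the $H^iF$ are tempered local systems with good reduction.
\item[(C3)] The stalks of $\rh_\A(F,\A)$ at the ordinary points of $Y_0$ have finitely generated cohomology over $R$.
\end{itemize}
Conditions (C1) and (C2) express constructibility. The closures of the strata may meet on $Y_0$ in any way. Condition (C3) plays the role of local acyclicity over $S$: it excludes $\A_{Y^*}$, whose dual is $\A[1/s]$. We denote by $D^b_{\mathrm{adm}}(\A)$ the full subcategory of admissible complexes.

\begin{lem}\label{compact}
If $F$ satisfies {\rm(C1)} and {\rm(C2)}, then $\RH(F)[1/s]\simeq\RH(F_{Y^*})$.
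\end{lem}
\begin{proof}
Near $y$, $F$ is obtained by finitely many cones and shifts from sheaves $\A_W$, with $W$ locally closed, subanalytic and relatively compact. On a stratum, use the \v Cech resolution of a finite trivializing covering. On $Y_0$, use a triangulation and finite free resolutions over $R$. For $F=\A_W$ the assertion follows from (T1), since $R\Gamma_W$ commutes with filtrant colimits.
\end{proof}

\begin{teo}\label{main}
Let $f:Y\to S$ be a holomorphic submersion onto a Riemann surface. Then
$$
\Sol:D^b_{\mathrm{rhol}}(\D_{Y/S})^{\mathrm{op}}\to D^b_{\mathrm{adm}}(f^{-1}\ot_S)
$$
is an equivalence of categories, with quasi-inverse $\RH$. For regular holonomic $M$ and $N$,
$$
\rh_{\D_{Y/S}}(M,N)\simeq\rho^{-1}\rh_{f^{-1}\ot_S}(\Sol N,\Sol M).
$$
\end{teo}
\begin{proof}
By \eqref{adj}, it is enough to show that the two functors exchange the two categories and that $\alpha$ and $\beta$ are isomorphisms. These assertions are local. In steps 1) to 3), $M$ is regular holonomic and $F=\Sol M$.

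1) We have $M[1/s]\in\RR$ and $F_{Y^*}=\Sol^*(M[1/s])$. So (C2) follows from Propositions \ref{devissage}, \ref{elementary} and \ref{growth}.

2) Put $G=F|_{Y_0}$. Since $M$ is coherent, (T1) gives $F[1/s]\simeq R\Gamma_{Y^*}F$. By 1) and Lemma \ref{nearby}, $G[1/s]$ is classical. By \eqref{fibres} and (T4), $G\lt_RR/sR\simeq\Sol(M_0)$ is classical. Hence all the complexes $G\lt_R(s^{-a}R/R)$ are classical for one triangulation, and so is their colimit. The triangle
$$
G\to G[1/s]\to G\lt_R(R[1/s]/R)\stackrel{+}{\to}
$$
shows that $G$ is classical. Together with Lemma \ref{finite}, this gives (C1).

3) The reduction of $\alpha_M$ modulo $s$ is an isomorphism by \eqref{fibres} and (T4). By Lemma \ref{compact}, its localization at $s$ is
$$
M[1/s]\to\RH(\Sol^*(M[1/s])).
$$
This is an isomorphism by Propositions \ref{devissage} and \ref{elementary}. So $s$ acts both invertibly and locally nilpotently on the cohomology of the cone of $\alpha_M$, and the cone vanishes. By \eqref{dr}, $\rho^{-1}\rh_\A(F,\A)\simeq\DR M$, and Lemma \ref{finite} gives (C3).

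4) Let now $F$ be admissible and put $N=\RH F$. By (C1), $F_0$ is $\CC$-constructible. So $N_0\simeq\RH(F_0)$ is regular holonomic.

By (C2), $F_{Y^*}$ is an iterated extension of shifts of sheaves $L_Z$, where $L$ has good reduction. Apply Theorem \ref{existence} to $L^\vee$, and then Proposition \ref{elementary}. We get $L_Z\simeq\Sol^*(i_+E)[c]$ and $\RH(L_Z)\simeq i_+E[-c]$, with $E$ regular. By Lemmas \ref{compact} and \ref{lattice}, $N[1/s]\in\RR$. In particular (R2) holds at $y$.

The cone of $N\to N[1/s]$ is a colimit of iterated extensions of copies of $N_0$. Hence $N$ is bounded near $y$ and has ind-holonomic cohomology. By \eqref{dr} and (C3), Proposition \ref{coherence} applies, so $N$ is holonomic. The fibres of $N$ have uniformly bounded amplitude, so $N$ is bounded on $Y$ by Nakayama's lemma. Thus $N\in D^b_{\mathrm{rhol}}(\D)$.

5) It remains to consider $\beta_F:F\to\Sol N$. On $Y_0$ both sides satisfy (C1), by 2). So they have finitely generated stalks at all subanalytic points of $Y_0$. The reduction of $\beta_F$ modulo $s$ is an isomorphism by (T4). Hence $\beta_F$ is an isomorphism on $Y_0$.

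On $Y^*$, Lemma \ref{compact} identifies $\beta_F$ with $\beta_{F_{Y^*}}$. By 4) we may assume $F=\Sol^*N'$ with $N'$ elementary. The composite
$$
F\stackrel{\beta_F}{\longrightarrow}\Sol\RH F\longrightarrow\Sol N'
$$
is the canonical morphism, which is an isomorphism on $Y^*$. The second arrow is an isomorphism by Proposition \ref{elementary}. So $\beta_F$ is an isomorphism on $Y^*$.
\end{proof}

The next result shows that the regularity conditions cannot be weakened.

\begin{cor}\label{cor:char}
A complex $M\in D^b_{\mathrm{coh}}(\D)$ is regular holonomic if and only if $\Sol M$ is admissible.
\end{cor}
\begin{proof}
Suppose that $\Sol M$ is admissible. Then $\RH\Sol M$ is regular holonomic, and $\Sol(\alpha_M)$ is inverse to $\beta_{\Sol M}$. So the cone $C$ of $\alpha_M$ is coherent and $\Sol C=0$. The characteristic variety of $\D_Y\otimes_\D C$ equals the microsupport of $\rho^{-1}\Sol C$ (\cite[Th.~11.3.3]{KS1}, \cite{KS4}), so it is empty. Since $\D_Y$ is faithfully flat over $\D$, we get $C=0$.
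\end{proof}

\begin{cor}\label{cor:perv}
The functor $\Sol(\cdot)[d]$ is an anti-equivalence between regular holonomic $\D$-modules which are flat over $S$ and admissible complexes all of whose fibres are perverse.
\end{cor}
\begin{proof}
By \eqref{fibres} and \cite{K1}, the fibres of $\Sol(M)[d]$ are perverse if and only if those of $M$ are concentrated in degree zero. By Nakayama's lemma, this means that $M$ is concentrated in degree zero and has no torsion over $S$.
\end{proof}

\begin{es}
Let $h_1,\dots,h_q$ be nonzero holomorphic functions on $Y$. Let $A_1,\dots,A_q$ be holomorphic matrices such that the relative connection $d-\sum A_j\,dh_j/h_j$ is integrable. On any model of $\{sh_1\cdots h_q\neq0\}$ the trivial lattice is $\Theta$-stable, so this connection is regular. By Lemma \ref{lattice} it extends locally across $s=0$ to a regular holonomic complex. Theorem \ref{main} thus covers Fuchsian systems with holomorphically varying residues and arbitrarily merging poles. It also covers connections of Knizhnik--Zamolodchikov type on degenerating arrangements.
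\end{es}

\begin{es}\label{ex:ext}
On $Y=\CC_x\times\CC_s$ take $M=\D/\D x$ and $N=\OO_Y[1/(x-s)]$. Then
$$
\mathcal{E}\mathit{xt}^1_\D(M,N)=N/xN=\OO_S[1/s]
$$
on the line $x=0$. We have $\Sol M=\A_{\{x=0\}}[-1]$ and $\Sol N=\A_{\{x\neq s\}}$. The other side of Theorem \ref{main} therefore consists of the tempered holomorphic functions on $s\neq0$, as it should. With ordinary sheaves of $f^{-1}\OO_S$-modules one would obtain all holomorphic functions on $s\neq0$, including $e^{1/s}$. So the ordinary solution functor is not fully faithful on the derived category.
\end{es}

\begin{oss}\label{rem:final}
In the setting of \cite{FMS1}, condition (R2) is automatic. The regular complexes considered there are built from torsion modules and direct images of Deligne extensions (\cite{MS2}, \cite{FMS1}), and the latter become elementary when $s$ is inverted. With collisions, (R2) is a real condition. The module defined by
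$$
x(x-s^2)\partial_x-s
$$
satisfies (R1). The test $(x,s)=(t^2u,t)$ turns it into
$$
\partial_u-\frac{1}{t\,u(u-1)},
$$
which is not bounded. Accordingly, its monodromy around $x=0$ is $\exp(-2\pi\sqrt{-1}/s)$, which is not tempered. Such a family should be regarded as irregular, although each of its members is regular. Extending the correspondence to these families, or to bases of higher dimension, requires further arguments.
\end{oss}

\begin{thebibliography}{FMS2}

\bibitem[B]{B} A. A. Bolibrukh, \emph{On isomonodromic confluences of Fuchsian singularities}, Proc. Steklov Inst. Math. 221 (1998), 117--132.

\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[EJP]{EJP} M. Edmundo, G. Jones, N. Peatfield, \emph{Sheaf cohomology in o-minimal structures}, J. Math. Log. 6 (2006).

\bibitem[EP]{EP} M. Edmundo, L. Prelli, \emph{Sheaves on $\mathcal{T}$-topologies}, J. Math. Soc. Japan 68 (2016).

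\bibitem[FMS1]{FMS1} L. Fiorot, T. Monteiro Fernandes, C. Sabbah, \emph{Relative regular Riemann--Hilbert correspondence}, Proc. London Math. Soc. 122 (2021); arXiv:1906.09725.

\bibitem[FMS2]{FMS2} L. Fiorot, T. Monteiro Fernandes, C. Sabbah, \emph{Relative regular Riemann--Hilbert correspondence II}, Compos. Math. 159 (2023); arXiv:2203.05444.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HS]{HS} P. H. Hai, J. P. dos Santos, \emph{Regular-singular connections on relative complex schemes}, arXiv:2002.06629.

\bibitem[J]{J} M. Jimbo, \emph{Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. RIMS 18 (1982).

\bibitem[K1]{K1} M. Kashiwara, \emph{The Riemann--Hilbert problem for holonomic systems}, Publ. RIMS 20 (1984).

\bibitem[K2]{K2} M. Kashiwara, \emph{$D$-modules and microlocal calculus}, Transl. Math. Monogr. 217, AMS, 2003.

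\bibitem[KK]{KK} M. Kashiwara, T. Kawai, \emph{On holonomic systems of microdifferential equations III}, Publ. RIMS 17 (1981).

\bibitem[KS1]{KS1} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KS2]{KS2} M. Kashiwara, P. Schapira, \emph{Moderate and formal cohomology associated with constructible sheaves}, M\'em. Soc. Math. France 64 (1996).

\bibitem[KS3]{KS3} M. Kashiwara, P. Schapira, \emph{Ind-sheaves}, Ast\'erisque 271 (2001).

\bibitem[KS4]{KS4} M. Kashiwara, P. Schapira, \emph{Regular and irregular holonomic $D$-modules}, London Math. Soc. Lecture Note Ser. 433, 2016.

\bibitem[MP]{MP} T. Monteiro Fernandes, L. Prelli, \emph{Relative subanalytic sheaves}, arXiv:1310.0952.

\bibitem[MS1]{MS1} T. Monteiro Fernandes, C. Sabbah, \emph{On the de Rham complex of mixed twistor $\D$-modules}, Int. Math. Res. Not. (2013).

\bibitem[MS2]{MS2} T. Monteiro Fernandes, C. Sabbah, \emph{Riemann--Hilbert correspondence for mixed twistor $\D$-modules}, J. Inst. Math. Jussieu 18 (2019); arXiv:1609.04192.

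\bibitem[P]{P} L. Prelli, \emph{Sheaves on subanalytic sites}, Rend. Semin. Mat. Univ. Padova 120 (2008).

\bibitem[SS]{SS} P. Schapira, J.-P. Schneiders, \emph{Elliptic pairs I. Relative finiteness and duality}, Ast\'erisque 224 (1994).

\bibitem[W]{W} L. Wu, \emph{Characteristic cycles associated to holonomic $\D$-modules}, arXiv:2011.14527.

\end{thebibliography}
\end{document}
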